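\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}_p}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\plocal}{\mathbb{Z}_{(p)}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}^\infty}

\begin{document}

\title{Cancellation and non-unique decompositions of $p$-local spaces}
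\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that simple $p$-local spaces of finite type cancel from products and have unique roots, and that simply-connected ones have the same properties with respect to wedges. Neither an H-structure nor a bound on the dimension is assumed. Unique decomposition, on the other hand, fails even for loop spaces, contrary to a published theorem. We determine exactly how it fails: the factors of the powers of a $p$-local H-space of finite type form the monoid of suitably bounded non-negative solutions of a countable system of linear Diophantine equations, and every such monoid occurs, at every prime. The same classification holds for coH-spaces. Its simplest instance answers a question of Franeti\v{c} and Pave\v{s}i\'{c}.
\end{abstract}

\keywords{H-space, coH-space, cancellation, semilocal ring, Diophantine monoid, Krull--Schmidt theorem}
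\subjclass[2020]{55P45, 55P60, 16D70}

\maketitle

\section*{Introduction}

A unique decomposition theorem implies that common factors can be cancelled and that roots are unique. In algebra these consequences hold far more widely than the theorem itself. Artinian modules have semilocal endomorphism rings and therefore cancel from direct sums \cite{CD}, although their decompositions into indecomposables need not be unique \cite{FHLV}. The extent of the failure is known. The summands of the powers of a module with semilocal endomorphism ring are classified by the non-negative solutions of a finite system of linear Diophantine equations, and every such system occurs (see \cite{FH,Wiegand}, and \cite{Yakovlev} for torsion-free abelian groups).

In homotopy theory cancellation fails over the integers, by the example of P. Hilton and J. Roitberg \cite{HR}. C. Wilkerson \cite{Wilkerson} proved unique decomposition for $p$-local H-spaces and coH-spaces under finiteness assumptions, and B. Gray \cite{Gray} proved it for $p$-complete ones of finite type. For rational spaces with positive weights see \cite{BD}. D. Franeti\v{c} and P. Pave\v{s}i\'{c} \cite{FP} obtained uniqueness for finite products of \emph{strongly indecomposable} H-spaces, those whose self-maps induce a local ring on homotopy groups. They asked whether indecomposable $p$-local H-spaces and coH-spaces of finite type are strongly indecomposable; for spectra J. F. Adams and N. Kuhn \cite{AK} had found a counterexample. Later R. Huang and J. Wu \cite[theorem 1.1]{HW} stated that all $p$-local H-spaces and simply-connected coH-spaces of finite type decompose uniquely, and deduced the homotopy rigidity of $\Omega\Sigma$ and $\Sigma\Omega$. We will see that this uniqueness statement is false.

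Our two main results describe what is true instead. The first (theorem \ref{thm:cancel}) says that for all simple $p$-local spaces of finite type and all $k\ge1$
\[
Y^k\times Z\simeq (Y')^k\times Z\quad\Longrightarrow\quad Y\simeq Y',
\]
and likewise for wedges of simply-connected spaces. The second (theorems \ref{thm:dioph} and \ref{thm:real}) classifies the possible patterns of decompositions of $p$-local H-spaces and coH-spaces of finite type: they are precisely the patterns given by countable systems of linear Diophantine equations. For instance, a product of two indecomposable H-spaces can be the $n$-th power of a third, or a product of infinitely many indecomposable H-spaces. The question of \cite{FP} has a negative answer. The rigidity of $\Omega\Sigma$ and $\Sigma\Omega$ survives, and we give a proof that does not use unique decomposition.

One cannot prove cancellation by comparing Postnikov sections, because spaces of finite type are not determined by them \cite{Gray66,MM}. We attach to an arbitrary space a tower of semilocal rings, solve the problem separately at each simple module, and patch the solutions together by a convergent infinite process. The examples combine two older ideas. One is the use of a number field in which $p$ splits, as in \cite{AK}. The other is the twisting of a sphere with an Eilenberg--MacLane space, familiar from the study of spaces of the same $n$-type for all $n$ \cite{Gray66,MM}. Cancellation for some spaces of the latter kind was examined by Y. Shitanda \cite{Shitanda}.

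In \S\ref{sect:rings} we introduce the rings and prove the patching principle. In \S\ref{sect:cancel} we deduce cancellation and show that the factors of an H-space are governed by linear equations. In \S\ref{sect:real} we realize all systems of equations. Remark \ref{rem:dual} explains the passage from products to wedges.

Spaces are pointed, connected and of the homotopy type of a CW-complex, infinite products are replaced by CW-approximations, and maps are identified with their homotopy classes. The prime $p$ is arbitrary, $\ZZ_p$ denotes the $p$-adic integers, and $0\in\NN$. By a \emph{$p$-local space of finite type} we always mean a simple space whose homotopy groups are finitely generated $\plocal$-modules. Recall that H-spaces and simply-connected spaces are simple. All coH-spaces are simply-connected. We call $Y$ a \emph{factor} of $X$ if $X\simeq Y\times Y'$ for some $Y'$. For localization, completion and arithmetic squares we refer to \cite{BK,MP}.

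\section{Projections and central endomorphisms}\label{sect:rings}

Throughout this section $X$ is a $p$-local space of finite type. Its self-maps cannot be added, but product decompositions of $X$ provide a partial substitute for addition.

\subsection{Basic properties}
A homomorphism of graded homotopy groups is \emph{realizable} if it is the homomorphism $f_\sharp$ induced by some map $f$. We write homomorphisms $\pi_*(X\times X)\to\pi_*(X)$ in the form $ax+by$, where $a,b$ are endomorphisms of $\pi_*(X)$. A \emph{projection} is the idempotent $e$ induced by $X\to Y\to X$ for a decomposition $X\simeq Y\times Y'$. Then $1-e$ is also a projection.

\begin{definition}
An endomorphism $c$ of $\pi_*(X)$ is \emph{central} if $cx+y$ is realizable. An endomorphism $\varepsilon$ is a \emph{weight} if $\varepsilon x+(1-\varepsilon)y$ is realizable. We denote by $C$ the set of central endomorphisms.
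\end{definition}

Every projection is a weight, and weights and central endomorphisms are realizable. The latter are induced by the cyclic maps of Varadarajan \cite{Var}, and they play the same role as central endomorphisms in the Krull--Schmidt theory of groups.

\begin{lemma}\label{lem:basic}\
\begin{enumerate}[(i)]
\item $C$ is a $\plocal$-module.
\item Let $c\in C$. Then $ca\in C$ if $a$ is realizable, and $ac\in C$ if $a$ is a projection or is induced by a self-equivalence.
\item If $e,f$ are projections, then $ef-fe\in C$.
\item If $\varepsilon,\varepsilon'$ are weights and $c\in C$, then $1-\varepsilon$, $\varepsilon\varepsilon'$ and $\varepsilon+c$ are weights.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The expression $cx+(c'x+y)$ shows that $C$ is closed under addition. Given $c\in C$, let $u$ be a self-equivalence of $X^2$ inducing $(x,y)\mapsto(x,cx+y)$. Since $(u_\sharp-1)^2=0$, the mapping torus $T$ of $u$ is a nilpotent space. Localization gives a fibre sequence $X^2\to T_{(p)}\to K(\plocal,1)$ with a section. Its monodromy is an action $t\mapsto u_t$ of $\plocal$ by pointed self-equivalences of $X^2$, with $u_1=u$. Each $u_t$ is unipotent on each homotopy group, as $T_{(p)}$ is nilpotent. For $b$ prime to $p$, a unipotent automorphism of a $\plocal$-module is recovered from its $b$-th power by the binomial series. Hence $u_{t\sharp}=1+t(u_\sharp-1)$, and the second component of $u_t$ realizes $tcx+y$.

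(ii) Use $c(ax)+y$, $\ a(cx+y)+(1-a)y$ and $a(cx+a^{-1}y)$, respectively.

(iii) We can realize
\[
z=f\bigl(ex+(1-e)y\bigr)+(1-f)(1-e)y=fex+(1-e)y,
\]
and hence also $(1-e)z+ey=(1-e)fex+y$. Thus $(1-e)fe\in C$. Similarly $ef(1-e)\in C$, and the difference of the two is $ef-fe$.

(iv) Interchange $x$ and $y$ for the first claim. For the other two use the expressions $\varepsilon(\varepsilon'x+(1-\varepsilon')y)+(1-\varepsilon)y$ and $cx+\bigl(-cy+(\varepsilon x+(1-\varepsilon)y)\bigr)$.
\end{proof}

Let $\Lambda=\Lambda(X)$ be the $\plocal$-subalgebra of $\prod_k\End(\pi_k(X))$ generated by $C$ and the projections. By the lemma $C$ is an ideal of $\Lambda$, and $\Lambda/C$ is commutative. Let $I_n$ be the ideal of elements that vanish on $\pi_k(X)$ for $k\le n$; in particular $I_0=\Lambda$. Conjugation by self-equivalences preserves $\Lambda$, $C$ and $I_n$.

\subsection{Simple modules and patching}
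The ring $\Lambda/I_n$ is a finitely generated $\plocal$-module, so it is semilocal and its radical contains $p$ (see \cite[proposition 20.6]{Lam}). Its simple left modules are finite $\FF$-vector spaces, and their isomorphism classes form a finite set $\cS_n$. Put $\cS=\bigcup_n\cS_n$. The \emph{level} of $S\in\cS$ is the least $n$ with $S\in\cS_n$. We call $S$ \emph{central} if $CS\neq0$, and \emph{scalar} otherwise. A scalar module is one-dimensional, because $\Lambda/C$ is commutative and generated by idempotents.

Filter $\bar\pi_k(X):=\pi_k(X)\otimes\FF$ by its radical series as a $\Lambda$-module, and let
\[
U=\bigoplus_k\gr\bar\pi_k(X)=\bigoplus_{S\in\cS}U_S
\]
be the associated semisimple module, with its isotypic decomposition and projections $\pr_S$. Every $S\in\cS_n$ occurs in some $\bar\pi_k(X)$ with $k\le n$. Otherwise an element of $\Lambda/I_n$ acting as $0$ on $S$ and as $1$ on the other simple modules would be invertible on $\bigoplus_{k\le n}\pi_k(X)$. By the Cayley--Hamilton theorem it would be a unit of $\Lambda/I_n$, which is absurd.

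A self-equivalence $\alpha$ preserves the filtration and maps $U_S$ onto $U_{\alpha S}$, where $\alpha S$ is the twist of $S$ by conjugation. This action on $\cS$ preserves levels, so its orbits are finite.

\begin{lemma}\label{lem:weights}
For every $S$ of level $n$ there is a weight $\varepsilon_S\in I_{n-1}$ that acts as $1$ on $S$ and as $0$ on the other members of $\cS_n$. If $S$ is central, then its orbit is $\{S\}$.
\end{lemma}

\begin{proof}
Let $S$ be central. The ideal $CI_{n-1}$ does not annihilate $S$, so its image in the semisimple quotient of $\Lambda/I_n$ contains the simple factor belonging to $S$. This gives $\varepsilon_S\in C\cap I_{n-1}$, which is a weight by lemma \ref{lem:basic}(iv). For a self-equivalence $\alpha$, the element $\alpha_\sharp\varepsilon_S$ lies in $C$ and therefore preserves $U_S\ne0$. It also maps $U_S$ onto $U_{\alpha S}$, so $\alpha S=S$.

Let $S$ be scalar. The commutative noetherian ring $R=\Lambda/(C+I_n)$ has finitely many idempotents. Choose finitely many projections that represent the images in $R$ of all projections acting as $1$ on $S$, and let $\varepsilon$ be their product. For every projection $e$, either $e$ or $1-e$ acts as $1$ on $S$, so $\varepsilon e$ equals $\varepsilon$ or $0$ in $R$. Therefore $\varepsilon R=\plocal\varepsilon$ is a local ring whose only simple module is $S$. As $I_{n-1}S\neq0$, the image of $I_{n-1}$ in $R$ contains $\varepsilon$. Thus $\varepsilon-c\in I_{n-1}$ for some $c\in C$. This weight acts as required on the scalar members of $\cS_n$ and on $\cS_{n-1}$. Multiply it by $1-\varepsilon_{S'}$ for all central $S'$ of level $n$ to obtain $\varepsilon_S$.
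\end{proof}

Write $f\equiv_n f'$ if the maps $f,f'\colon Z\to X$ agree after projection to the Postnikov section $X^{(n)}$. If $f_{n+1}\equiv_nf_n$ for all $n$, then there is a map $f$ with $f\equiv_nf_n$ for all $n$, because $[Z,X]\to\varprojlim[Z,X^{(n)}]$ is onto. The next lemma is our source of such convergent sequences.

\begin{lemma}\label{lem:contract}
Let $m_1,\dots,m_{2n}\colon X\times X\to X$ be maps whose restrictions to the first factor vanish on $\pi_k$ for $k\le n$. Fix $g\colon Z\to X$ and put $T_i(f)=m_i(f,g)$. Then $T_{2n}\cdots T_1(f)\equiv_nT_{2n}\cdots T_1(f')$ for all $f,f'\colon Z\to X$.
\end{lemma}

\begin{proof}
Suppose $f\equiv_{k-1}f'$ with $k\le n$. The fibration $X^{(k)}\to X^{(k-1)}$ is principal, so the classes of $f$ and $f'$ in $[Z,X^{(k)}]$ differ by the action of some $\delta\in H^k(Z;\pi_k(X))$. By naturality of this action the classes of $T_i(f)$ and $T_i(f')$ differ by $m_{i\sharp}(\delta,0)=0$. Hence $T_i(f)\equiv_kT_i(f')$, and the lemma follows by induction.
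\end{proof}

Give $\bar\pi_*(X^l)$ the product filtration. A map $f\colon X^l\to X$ is \emph{filtered} if it preserves the filtrations. It then induces $\gr f\colon U^l\to U$. We can now prove a Chinese remainder theorem for such maps.

\begin{proposition}\label{prop:patch}
For every family of filtered maps $g_S\colon X^l\to X$, $S\in\cS$, there is a filtered map $f\colon X^l\to X$ such that $\pr_S\gr f=\pr_S\gr g_S$ for all $S$.
\end{proposition}

\begin{proof}
List $\cS$ as $S_1,S_2,\dots$ with non-decreasing levels $n_1,n_2,\dots$, and let $f_0$ be the constant map. Given $f_{j-1}$, put $\varepsilon=\varepsilon_{S_j}$ and let $m$ realize $\varepsilon x+(1-\varepsilon)y$. The restriction $m\Delta$ to the diagonal induces the identity on $\pi_*(X)$. After composing $m$ with $(m\Delta)^{-1}$ we may assume that $m\Delta$ is the identity map. Then $f_{j-1}$ is a fixed point of $T=m(-,f_{j-1})$. Set $N=2n_j$ and $f_j=T^N(g_{S_j})$. Lemma \ref{lem:contract} gives $f_j\equiv_{n_j-1}f_{j-1}$, and
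\[
f_{j\sharp}=\varepsilon^N(g_{S_j})_\sharp+(1-\varepsilon^N)(f_{j-1})_\sharp .
\]
So $f_j$ is filtered, its $S_j$-component is that of $g_{S_j}$, and its $S_i$-components for $i<j$ are those of $f_{j-1}$. If $\cS$ is finite, let $f$ be the last map. Otherwise $n_j\to\infty$, and we let $f$ be a limit of the $f_j$. In each degree $f_\sharp=f_{j\sharp}$ for all large $j$, so $f$ has the required properties.
\end{proof}

\begin{remark}\label{rem:dual}
The results of \S\ref{sect:rings} and \S\ref{sect:cancel} hold for wedges of simply-connected spaces. Reverse all arrows and the order of multiplication. Replace products, fibres and H-spaces by wedges, cofibres and coH-spaces, $\pi_k$ by the integral homology $H_k$, and $\bar\pi_k$ by $\Hom(H_k,\FF)$. Two points are not formal.

In lemma \ref{lem:basic}(i) the mapping torus of $u\colon X\vee X\to X\vee X$ is nilpotent, and the $u_t$ are unipotent on homology. Both facts hold because a space with nilpotent fundamental group is nilpotent if and only if that group acts nilpotently on the homology of the universal cover \cite[II.2]{HMR}.

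In lemma \ref{lem:contract} the relation $\equiv_n$ for maps $X\to Z$ is still defined by the Postnikov sections of the target. Now $T_i$ replaces a difference class $\delta\in H^k(X;\pi_k(Z))$ by $h_i^*\delta$, where $h_i$ is the first component of $m_i\colon X\to X\vee X$. As $h_i$ vanishes on $H_k$ and $H_{k-1}$, the universal coefficient sequence shows that $h_{i+1}^*h_i^*\delta=0$. This is why we allowed $2n$ steps.
\end{remark}

\section{Cancellation of $p$-local spaces}\label{sect:cancel}

Patching reduces the comparison of two factors to a count of dimensions. For a projection $e$ and an orbit $o\subseteq\cS$ put
\[
d_o(e)=\sum_{S\in o}\dim_{\FF}eS.
\]
This number does not change when $e$ is conjugated by a self-equivalence.

\begin{proposition}\label{prop:compare}
Let $Y,Y'$ be factors of a $p$-local space $X$ of finite type, with projections $e,e'$. If $d_o(e)\le d_o(e')$ for all orbits $o$, then $Y$ is a factor of $Y'$.
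\end{proposition}

\begin{proof}
If $S$ is central, then $\dim eS\le\dim e'S$ by lemma \ref{lem:weights}. Moreover, $C$ maps onto the simple ring of all endomorphisms of $S$ over the field $\End_\Lambda(S)$. So there are $a_S,b_S\in C$ that satisfy $a_S=e'a_Se$, $b_S=eb_Se'$ and $b_Sa_S=e$ on $S$. For scalar modules the assumption gives an injection $\tau$ from those with $eS\neq0$ to those with $e'S\ne0$, and self-equivalences $\alpha_S$ with $\alpha_SS=\tau S$.

Define operators $a,b$ on $U$ as follows. For central $S$ they act on $U_S$ as $a_S,b_S$. For $S$ in the domain of $\tau$, let $a$ act on $U_S$ as $\alpha_S$, and let $b$ act on $U_{\tau S}$ as $\alpha_S^{-1}$. On the remaining components they vanish. Then
\[
a=e'ae,\qquad b=ebe',\qquad ba=e.
\]
The $S$-component of $b$ is that of $b_S$, of $\alpha_S^{-1}$, or of the constant map. The component of $ax+(1-ab)y$ is that of $a_Sx+(-a_Sb_Sy+y)$ at a central $S$, that of $\alpha_Sx$ at $\tau S$, and that of $y$ elsewhere. All of these are realized by filtered maps. By proposition \ref{prop:patch}, so are $b$ and $ax+(1-ab)y$. Composing with inclusions and retractions we obtain maps
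\[
r\colon Y'\to Y\qquad\text{and}\qquad\mu\colon Y\times Y'\to Y',
\]
which induce $b$ and $ax+(1-ab)y$ on $\gr\bar\pi_*(Y)=eU$ and $\gr\bar\pi_*(Y')=e'U$.

The map $r\mu|_Y$ induces the identity on $eU$. By Nakayama's lemma it is onto on homotopy groups. A surjection between isomorphic finitely generated modules is bijective, so $r\mu|_Y$ is an equivalence. If $F$ is the homotopy fibre of $r$, it follows that $\pi_*(Y')\cong\pi_*(Y)\oplus\pi_*(F)$ and that $\bar\pi_*(F)$ is the kernel of $r$ on $\bar\pi_*(Y')$. For the induced filtration we have $\gr\bar\pi_*(F)\subseteq\ker b$. Hence the restriction $Y\times F\to Y'$ of $\mu$ induces $ax+y$ on the associated graded groups, which is injective because $b(ax+y)=x$. By counting dimensions this restriction is bijective on $\bar\pi_*$, and as before it is an equivalence.
\end{proof}

\begin{theorem}\label{thm:cancel}
Let $Y,Y',Z$ be $p$-local spaces of finite type and let $k\ge1$.
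\begin{enumerate}[(i)]
\item If $Y^k\times Z$ is a factor of $(Y')^k\times Z$, then $Y$ is a factor of $Y'$.
\item If $Y^k\times Z\simeq(Y')^k\times Z$, then $Y\simeq Y'$.
\end{enumerate}
For simply-connected spaces the same holds with wedges in place of products.
\end{theorem}

\begin{proof}
(i) Put $X_0=(Y')^k\times Z$ and $X=X_0\times X_0$. A factor $W$ of the first copy of $X_0$ determines a projection of $X$, whose conjugacy class depends only on the homotopy type of $W$. Indeed, given another factor $W'\simeq W$, we can interchange $W$ with the factor $W'$ of the second copy, and then interchange the two copies. Thus $d_o(W)$ is well defined, and it is additive over decompositions of $X_0$. We get
\[
k\,d_o(Y)+d_o(Z)\le d_o(X_0)=k\,d_o(Y')+d_o(Z),
\]
and proposition \ref{prop:compare} applies.

(ii) By (i) we have $Y'\simeq Y\times F$. A count of dimensions gives $\bar\pi_*(F)=0$, so $F$ is contractible.
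\end{proof}

In particular, let $Y,Y',Z$ be simple spaces with finitely generated homotopy groups. If $Y^k\times Z\simeq(Y')^k\times Z$, then $Y_{(p)}\simeq Y'_{(p)}$ for all $p$. So every example of the Hilton--Roitberg kind, finite-dimensional or not, takes place within a Mislin genus.

For H-spaces we can also say which dimensions are attained. Let $V(X)$ be the commutative monoid of homotopy types of factors of the finite powers of $X$. For coH-spaces $V(X)$ is defined by means of wedges.

\begin{definition}
Let $\cE$ be a system of at most countably many equations $\sum a_ix_i=\sum b_ix_i$ in at most countably many unknowns, where the sums are finite and $a_i,b_i\in\NN$. Let $u$ be a solution with values in $\NN$. The \emph{Diophantine monoid} $M(\cE,u)$ consists of the solutions $v$ with values in $\NN$ such that $v\le mu$ for some $m\in\NN$.
\end{definition}

Let $X$ be an H-space. Every realizable endomorphism is then central, so $\Lambda=C$ is the ring of all realizable endomorphisms, denoted by $\operatorname{im}\beta_X$ in \cite{FP}. Moreover, $\Lambda(X^m)$ is the matrix ring $M_m(\Lambda)$, and its simple modules $S^m$ are all central. For a factor $Y$ of $X^m$ with projection $e$ put $d_S(Y)=\dim eS^m$. An equivalence between two factors and its inverse are represented by matrices over $\Lambda$, so we obtain a well-defined homomorphism
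\[
d=(d_S)\colon V(X)\to\NN^{\cS}.
\]
We will use the fact that every realizable idempotent is a projection, the corresponding factor being a telescope (see the proof of \cite[proposition 2.1]{FP}, and \cite[remark 2.2]{FP} for coH-spaces). In particular, retracts of $X$ are factors.

\begin{theorem}\label{thm:dioph}
Let $X$ be a $p$-local H-space or coH-space of finite type. Then there is an isomorphism of $V(X)$ with a Diophantine monoid $M(\cE,u)$ that takes $X$ to $u$.
\end{theorem}

\begin{proof}
Suppose $d(Y)=d(Y')$. By proposition \ref{prop:compare} each of $Y,Y'$ is a factor of the other, so $Y\simeq Y'$ by counting dimensions. Thus $d$ is injective. Let $G_n\subseteq\ZZ^{\cS_n}$ be the group generated by the restrictions of all $d(Y)$. We claim that the image of $d$ is
\[
\{v\in\NN^{\cS}:\ v|_{\cS_n}\in G_n\text{ for all }n,\text{ and }v\le m\,d(X)\text{ for some }m\}.
\]
The claim implies the theorem. Indeed, $G_n$ is defined by finitely many linear equations and congruences, and a congruence $\sum a_Sx_S\equiv0\pmod q$ with $a_S\ge0$ can be replaced by $\sum a_Sx_S=qy$ with a new unknown $y$.

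Let $v$ belong to the displayed set. Replacing $X$ by a power we may assume $v\le d(X)$. The rings $R_n=\Lambda/I_n^{2n}$ form a tower of surjections. Each is a nilpotent extension of $\Lambda/I_n$, so it is semilocal with simple modules $\cS_n$. We recall two standard facts. Units lift along surjections of semilocal rings. For finitely generated projective right modules over a semilocal ring, $P$ is a summand of $P'$ if $\dim P\otimes S\le\dim P'\otimes S$ for all simple $S$, and $P\cong P'$ in case of equality. It follows that idempotents with the same dimensions are conjugate.

On $\cS_n$ we have $v=d(Y_1)-d(Y_2)\ge0$ for some $Y_1,Y_2$. The projective $R_n$-module defined by $Y_2$ is therefore a summand of the one defined by $Y_1$. The complement has dimensions $v$, so it is a summand of $R_n$. This gives idempotents $e_n\in R_n$ with $\dim e_nS=v_S$ for $S\in\cS_n$. After successive conjugations we may assume that $e_{n+1}$ maps to $e_n$.

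Lift $e_n$ to $a_n\in\Lambda$. Then $a_{n+1}-a_n\in I_n^{2n}$ is realized by a sum $h_n$ of composites of $2n$ maps, each of which vanishes on $\pi_k$ for $k\le n$. Lemma \ref{lem:contract}, applied to maps $m_i$ that depend only on the first variable, gives $h_n\equiv_n0$. Let $f_1$ realize $a_1$, put $f_{n+1}=f_n+h_n$, and let $f$ be a limit of the $f_n$. Since $f_\sharp-a_n\in I_n$ for all $n$, the endomorphism $f_\sharp$ is idempotent. The corresponding factor $Y$ has $d(Y)=v$.
\end{proof}

The following statement is \cite[theorem 1.4]{HW}, where it was deduced from unique decomposition. The invariants $d_S$ can take the place of that premise.

\begin{corollary}
Let $Y,Y'$ be $p$-local of finite type. If they are H-spaces with $\Omega\Sigma Y\simeq\Omega\Sigma Y'$, or coH-spaces with $\Sigma\Omega Y\simeq\Sigma\Omega Y'$, then $Y\simeq Y'$.
\end{corollary}

\begin{proof}
Put $\Phi Y=\Omega\Sigma(Y\wedge Y)$. The Hopf construction gives $X:=\Omega\Sigma Y\simeq Y\times\Phi Y\simeq Y'\times\Phi Y'$. Two factors of $X$ have the same dimensions on $\cS_n$ if and only if there are maps between them, in both directions, that are onto on $\pi_k$ for $k\le n$. Indeed, equal dimensions give isomorphic projective $\Lambda/I_n$-modules, and all elements of $\Lambda$ are realizable. Conversely, the composites of such maps are bijective in degrees $k\le n$, and every $S\in\cS_n$ occurs in these degrees.

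Suppose that $d(Y)$ and $d(Y')$ agree on $\cS_n$, which is vacuous for $n=0$. Then there are $n$-connected maps between $Y$ and $Y'$ in both directions, and $\Phi$ turns them into $(n+1)$-connected maps. So $d(\Phi Y)$ and $d(\Phi Y')$ agree on $\cS_{n+1}$, and by subtraction so do $d(Y)$ and $d(Y')$. By induction $d(Y)=d(Y')$, and $Y\simeq Y'$.

For a coH-space the fold and pinch maps $Y\vee Y\to Y$ differ by the shear equivalence. Comparing their fibres we get $\Sigma\Omega Y\simeq Y\wedge(\Omega Y)_+\simeq Y\vee(Y\wedge\Omega Y)$. The dual argument now applies with $\Phi Y=Y\wedge\Omega Y$.
\end{proof}

\section{Non-uniqueness of decompositions of H-spaces}\label{sect:real}

We now show that theorem \ref{thm:dioph} is the only restriction on $V(X)$.

\begin{theorem}\label{thm:real}
For every prime $p$ and every Diophantine monoid $M(\cE,u)$ there is a simply-connected $p$-local loop space $X$ of finite type and an isomorphism $V(X)\cong M(\cE,u)$ that takes $X$ to $u$. There is also a $p$-local coH-space of finite type with this property.
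\end{theorem}

\subsection{Reduction to lattices}
We first simplify the equations. Delete the unknowns with $u_i=0$ and the equations that become empty. Replace each remaining $x_i$ by a sequence of copies subject to $x_{i,j+1}=x_{i,j}$. Replace each original equation by two, which equate a new unknown with its left and its right side. Here the sides are written as sums of copies, no copy being used twice. This does not change the monoid. So we may assume that the unknowns $x_r$ are numbered by positive integers, that each occurs in at most three equations, and that each equation $E$ has the form
\[
x_c=\sum_{a\in J}x_a,\qquad c\notin J.
\]

Let $\KK=\QQ(\sqrt\ell,\sqrt{\ell'})$ for distinct primes $\ell,\ell'\equiv1\pmod{8p}$, and let $\OO$ be the integral closure of $\plocal$ in $\KK$. It is a principal ideal domain with four maximal ideals. It has four embeddings $\sigma_0,\dots,\sigma_3$ into $\ZZ_p$, which identify $\OO\otimes\ZZ_p$ with $\ZZ_p^4$. In particular, the four images of a matrix over $\OO$ can be prescribed arbitrarily modulo $p^2$.

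We call the pairs $(r,t)$ with $0\le t\le3$ \emph{slots}. Assign to each occurrence of $x_r$ in an equation $E$ its own slot $(r,t)$ with $t\neq0$, and call the unassigned slots with $t\ne0$ \emph{free}. The \emph{value} at $(r,t)$ of a family $g=(g_r)$ of matrices over $\OO$ is $\sigma_t(g_r)$. We write $g_{E,r}$ for the value at the slot of $x_r$ in $E$. For every solution $v$ and every equation $E$ as above, fix a partition of the basis of $\ZZ_p^{v_c}$ that identifies it with $\bigoplus_{a\in J}\ZZ_p^{v_a}$.

\begin{proposition}\label{prop:spaces}
There are integers $n_1<n_2<\cdots$ and simply-connected $p$-local loop spaces $X(v)$ of finite type, for $v\in M(\cE,u)$, such that $\pi_{n_r}(X(v))$ modulo torsion is $\OO^{v_r}$ and the following hold.
\begin{enumerate}[(i)]
\item Every map $X(w)\to X(v)$ induces $\OO$-linear maps $g_r\colon\OO^{w_r}\to\OO^{v_r}$. For each $E$ and a suitable ordering of $J$, the matrix $g_{E,c}$ is, modulo $p$, block triangular with diagonal blocks $g_{E,a}$, $a\in J$.
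\item Every family of $\OO$-linear maps with $g_{E,c}\equiv\bigoplus_{a\in J}g_{E,a}\pmod{p^2}$ for all $E$ is induced by a map.
\item A self-map of $X(v)$ for which all $g_r$ are invertible is an equivalence.
\end{enumerate}
There are also coH-spaces with these properties, with $H_{n_r}$ in place of $\pi_{n_r}$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{thm:real}]
Let $Y$ be a factor of $X(v)$, with idempotent self-map $e$, and let $w_r\le v_r$ be the rank of $e_r$ over $\OO$. Every value of $e_r$ has rank $w_r$ modulo $p$. The rank of a block triangular idempotent is the sum of the ranks of its diagonal blocks, so $w$ is a solution by (i). We claim that $Y\simeq X(w)$.

At each slot that does not belong to the left side of an equation, choose values of families $g,h$ so that $heg$ is the identity matrix of size $w_r$ modulo $p$. At the remaining slots take the block sums required in (ii). We obtain maps $g\colon X(w)\to X(v)$ and $h\colon X(v)\to X(w)$. By (i), the values of $heg$ at the remaining slots are unitriangular modulo $p$. So all $(heg)_r$ are invertible, and $heg$ is an equivalence by (iii). Hence $Y\simeq X(w)\times F$, where the groups $\pi_{n_r}(F)$ are torsion. The idempotent self-map of $X(v)$ complementary to $F$ is an equivalence by (iii), so $F$ is contractible. This proves the claim.

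The same choice of values, with coordinate inclusions and projections for $g$ and $h$, exhibits $X(v)$ as a retract of $X(v+w)$. By the claim the complementary factor is $X(w)$, so $X(v+w)\simeq X(v)\times X(w)$. The space $X(v)$ determines $v$. Finally, if $v\le mu$, then $mu-v$ is a solution and $X(v)$ is a factor of $X(u)^m\simeq X(mu)$. Thus $v\mapsto X(v)$ is an isomorphism $M(\cE,u)\to V(X(u))$. The argument for coH-spaces is identical.
\end{proof}

The $\OO$-linearity in (i) will come from the following well-known fact. Hats denote $p$-completions.

\begin{lemma}\label{lem:degree}
For $n\ge2$ and $j\ge0$ every map $\Sigma^jK(\ZZ,n)\to\widehat S^{n+j}$ has degree zero on the bottom cell.
\end{lemma}

\begin{proof}
Let $c\in\ZZ_p$ be the degree. Restricting along $\Sigma^{n-2}\CP\to K(\ZZ,n)$, and suspending if necessary, we get a map $\Sigma^{2m}\CP\to\widehat S^{2m+2}$ of degree $c$. In $p$-adic K-theory it gives a series $\xi=cx+\cdots\in\ZZ_p[[x]]$ with $\psi^k\xi=k\xi$ for $k$ prime to $p$, where $\psi^kx=(1+x)^k-1$. Then $\xi=c\log(1+x)$, which is integral only for $c=0$.
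\end{proof}

\subsection{Construction of the spaces}
We assemble $X(v)$ from $p$-complete \emph{blocks}. Each block has one or two \emph{ends} $r$. Modulo torsion its homotopy (its $p$-adic homology in the coH-case) is $\ZZ_p$ in the degrees $n_r$ of its ends, and zero elsewhere. So a map of blocks has a degree at each common end.

\begin{proof}[Proof of proposition \ref{prop:spaces} for loop spaces]
Put $n_r=2p^r+2$. The blocks with one end $r$ are $A_r=\Omega\widehat S^{n_r+1}$ and $D_r=K(\ZZ_p,n_r)$. For $r<s$ let $B_{rs}=B_{sr}$ be the homotopy pullback of
\[
D_r\xrightarrow{\ \theta\ }K(\FF,n_s)\xleftarrow{\ \rho\ }D_s,\qquad\theta=P^{p^{s-1}}\cdots P^{p^{r+1}}P^{p^r}\rho,
\]
where $\rho$ is reduction modulo $p$ and $P^i=Sq^{2i}$ for $p=2$. Its only homotopy groups are $\pi_{n_r}=\ZZ_p$ and $\pi_{n_s}=p\ZZ_p\cong\ZZ_p$. Its $k$-invariant is the integral Bockstein of $\theta$. This class has order $p$, since $\beta\theta$ is given by an admissible monomial of excess $2p^r+1<n_r$, and is non-zero by the computations of Cartan and Serre. By naturality of the $k$-invariant,
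\begin{equation}\label{eq:cong}
\text{the two degrees of a self-map of $B_{rs}$ are congruent modulo $p$.}
\end{equation}

For each end $r$ of a block we have a loop map $\chi_r$ to $K(\QQ_p,n_r)$ that induces the inclusion $\ZZ_p\subset\QQ_p$. For $B_{rs}$ these are the projection to $D_r$ and $1/p$ times the projection to $D_s$. Call a map $f$ of blocks \emph{linear} if $\chi_rf=\deg_r(f)\chi_r$ for each end $r$ of the target, the right side being zero if $r$ is not an end of the source.

The blocks $A_r$ and $D_r$ have linear self-maps of every $p$-adic degree. The projections of $B_{rs}$ to $D_r,D_s$ are linear of degrees $1,p$. The maps from $D_r,D_s$ to $B_{rs}$ with components $(p,0),(0,p)$ are linear of degrees $p,1$. By composing these we find that
\begin{equation}\label{eq:linear}
\parbox{0.8\textwidth}{between blocks of type $B$ or $D$ with a common end $r$ there are linear maps of any degree in $p^2\ZZ_p$ at $r$, and of degree zero at any other common end.}
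\end{equation}

Now put
\[
\widehat X(v)=\prod_rA_r^{v_r}\times\prod_{(r,t)\text{ free}}D_r^{v_r}\times\prod_E\prod_{a\in J}B_{ac}^{v_a}.
\]
Only finitely many blocks contribute to each homotopy group. Modulo torsion, $\pi_{n_r}$ consists of one copy of $\ZZ_p^{v_r}$ for each slot $(r,t)$: the slot $(r,0)$ is filled by $A_r^{v_r}$, a free slot by $D_r^{v_r}$, and the slots of $E$ by the blocks belonging to $E$. We thus identify this group with $\OO^{v_r}\otimes\ZZ_p$. Let $X(v)$ be the homotopy pullback of the loop maps
\[
\widehat X(v)\xrightarrow{\ \chi\ }\prod_rK(\KK^{v_r}\otimes\QQ_p,n_r)\longleftarrow\prod_rK(\KK^{v_r},n_r).
\]
The subgroups $\KK$ and $\OO\otimes\ZZ_p$ generate $\KK\otimes\QQ_p$ and intersect in $\OO$. By the Mayer--Vietoris sequence, $\pi_*(X(v))$ is the subgroup of $\pi_*(\widehat X(v))$ of elements whose classes modulo torsion lie in the lattices $\OO^{v_r}$. So $X(v)$ is a $p$-local loop space of finite type with completion $\widehat X(v)$.

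(i) A map $X(w)\to X(v)$ extends to the completions, where its effect on homotopy is given by its components between blocks. A block of type $B$ or $D$ with end $r$ receives a map of non-zero degree from $D_r$. By lemma \ref{lem:degree} with $j=1$, all its maps to $A_r$ have degree zero. Hence each entry $\gamma\colon\OO\to\OO$ of $g_r$ preserves the kernel of $\sigma_0$ in $\OO\otimes\ZZ_p$, so $\sigma_0\gamma$ is a multiple of $\sigma_0$. As $\sigma_0$ is injective on $\OO$, we get $\gamma(x)=\gamma(1)x$. Thus $g_r$ is $\OO$-linear.

For $a,a'\in J$ write $a\preceq a'$ if some map $B_{ac}\to B_{a'c}$ has unit degree at $c$. This relation is reflexive and transitive. If $a\preceq a'\preceq a$, then by \eqref{eq:cong} a composite $B_{ac}\to B_{a'c}\to B_{ac}$ has unit degree at $a$, which forces $a=a'$. So $\preceq$ extends to a total order, for which $g_{E,c}$ is triangular modulo $p$. The diagonal blocks are identified by \eqref{eq:cong}.

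(ii) Map $A_r^{w_r}$ to $A_r^{v_r}$ by the matrix $\sigma_0(g_r)$, using the loop addition. Map the factor $B_{ac}^{w_a}$ belonging to $E$ to $B_{ac}^{v_a}$ by a matrix over $\NN$ that is congruent to $g_{E,a}$ modulo $p^2$. At the slots with $t\neq0$ the result agrees with $g$ modulo $p^2$, except at the free slots, where we use self-maps of $D_r$. The remaining difference is corrected by adding maps from \eqref{eq:linear}. Each block of the target receives a finite sum of linear maps, and the $\chi_r$ are H-maps. So the resulting map $\hat f$ satisfies $\chi\hat f=g\chi$, and it induces the required map of pullbacks.

(iii) Let $\varphi$ be the component of the completed self-map on $A=\prod_rA_r^{v_r}$. The algebra $H^*(A;\ZZ_p)$ is free of finite rank in each degree. After inverting $p$ it is polynomial, and $\varphi^*$ acts on the indecomposables by the transposes of the $\sigma_0(g_r)$. The determinant of $\varphi^*$ in each degree is therefore a product of powers of the units $\det\sigma_0(g_r)$, so $\varphi$ is an equivalence. All the torsion of $\pi_*(\widehat X(v))$ lies in $\pi_*(A)$. Hence our map is bijective both on the torsion and modulo torsion.
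\end{proof}

\begin{proof}[Proof of proposition \ref{prop:spaces} for coH-spaces]
Put $n_r=N+8(p-1)r$, with $N$ large and odd. Iterates of the Adams self-map of a fixed mod $p$ Moore space, composed with the inclusion of the bottom cell and the pinch map, give stably essential elements of order $p$ in all stems $8(p-1)t-1$, $t\ge1$ \cite[\S12]{Adams}. For $r<s$ let $\alpha\in\pi_{n_s-1}(S^{n_r})$ be a suspension of such an element. Put
\[
D_r=\widehat S^{n_r},\qquad B_{rs}=(S^{n_r}\cup_\alpha e^{n_s})^\wedge.
\]
The degrees $a,b$ of a self-map of $B_{rs}$ satisfy $a\alpha=b\alpha$, so \eqref{eq:cong} holds.

The self-maps of the completion of $\Sigma^{n_r-3}K(\ZZ,3)$ form a profinite monoid \cite{AK}. By compactness there is a minimal idempotent among those of degree one on the bottom cell. Let $A_r$ be the corresponding retract. The closure of the powers of a self-map of $A_r$ of unit degree contains an idempotent of degree one, which must be the identity. So every such self-map is an equivalence. The space $A_r$ inherits a comultiplication, with values in the completed wedge, and it inherits self-maps of all $p$-adic degrees from $K(\ZZ_p,3)$.

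The classes $\chi_r$ now lie in $\pi_{n_r}\otimes\QQ$. They are the inclusions of the bottom cells and, for the upper end of $B_{rs}$, $1/p$ times a suspension $S^{n_s}\to B_{rs}$ of degree $p$. They are primitive for the comultiplications. Call a map of blocks \emph{linear} if it takes each $\chi_r$ to $\deg_r(f)\chi_r$, or to zero if $r$ is not an end of the target. Since $n_r$ is odd, $A_r$ and $D_r$ have rational homotopy only in degree $n_r$, so all maps into them are linear. There are maps from $B_{rs}$ to $D_r,D_s$ of degrees $p,1$. Thus \eqref{eq:linear} holds too.

Let $\widehat X(v)$ be the completed wedge of the same list of blocks as before. Under the Whitehead product, $\pi_*(\widehat X(v))\otimes\QQ$ is the free graded Lie algebra over $\QQ_p$ on the classes $\chi$. Indeed, this is so with $\Sigma^{n_r-3}K(\ZZ,3)$ in place of $A_r$, when we have the completion of a suspension of finite type, and our retract contains all the generators. Let $W(v)$ be a wedge of rational spheres indexed by $\QQ$-bases of the groups $\KK^{v_r}\subset\QQ_p^{4v_r}$. Map each sphere to $\widehat X(v)_\QQ$ by the corresponding combination of the classes $\chi_r$, and let $X(v)$ be the homotopy pullback of
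\[
\widehat X(v)\longrightarrow\widehat X(v)_\QQ\longleftarrow W(v).
\]
We have $\pi_*(W(v))\otimes\QQ_p\cong\pi_*(\widehat X(v))\otimes\QQ$. By the Mayer--Vietoris sequence $X(v)$ is $p$-local of finite type, with completion $\widehat X(v)$ and rationalization $W(v)$. Its group $H_{n_r}$ modulo torsion is $\KK^{v_r}\cap\ZZ_p^{4v_r}=\OO^{v_r}$.

By primitivity the comultiplications of $\widehat X(v)$ and $W(v)$ are compatible. The arithmetic square of $X(v)\vee X(v)$ therefore yields a map $X(v)\to X(v)\vee X(v)$. Its two components complete to the identity, so they are equivalences. Composing with their inverses we obtain a comultiplication.

(i) By lemma \ref{lem:degree}, maps from $A_r$ to blocks of type $B$ or $D$ have degree zero. So each entry $\gamma$ of $g_r$ preserves the summand of $\OO\otimes\ZZ_p$ with index $0$. Its adjoint for the trace form of $\KK$ preserves the kernel of $\sigma_0$, and is $\KK$-linear as before. Hence $\gamma$ is $\OO$-linear. Triangularity follows from \eqref{eq:cong} as before.

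(ii) The same sums of linear maps, formed with the comultiplications, give a map $\widehat X(w)\to\widehat X(v)$ that acts on the classes $\chi$ by $g$. It is compatible with the map $W(w)\to W(v)$ defined by $g$, and so it induces a map of pullbacks.

(iii) The torsion in $p$-adic homology comes from the blocks $A_r$, finitely many in each degree. So it suffices to show that the component of our map on any finite wedge $\bigvee_{r\le m}\bigvee^{v_r}A_r$ is invertible on homology. After composing with the matrices $\sigma_0(g_r)^{-1}$, its diagonal entries have degree one and its other entries vanish modulo torsion. The diagonal entries are then equivalences. Each step of Gaussian elimination on homology leaves a smaller matrix of realizable homomorphisms of the same form, so the matrix is invertible.
\end{proof}

\subsection{Examples}
We state the examples for H-spaces. The same systems of equations give their counterparts for coH-spaces.

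\begin{example}
For $n\ge2$ the equation $a+(n-1)b=ny$ defines the monoid of pairs $(a,b)$ with $a\equiv b\pmod n$. Its elements $(1,1)$, $(n,0)$ and $(0,n)$ are indecomposable. We obtain pairwise inequivalent indecomposable $p$-local loop spaces of finite type with
\[
X^n\simeq Y\times Z.
\]
Thus both parts of \cite[theorem 1.1]{HW} fail at every prime, and not even the number of factors is an invariant.

Next take the equations $a_i+b_{i+1}=a_{i+1}+b_i$ for $i\ge1$, which say that $a_i-b_i$ is constant. The solutions $(a,b)=(1,0)$ and $(0,1)$ are indecomposable, and so is the solution with $a_i=b_i=1$ for a single $i$ and zeros elsewhere. Denote the corresponding spaces by $Y,Z$ and $X_i$. We can split $X_1,X_2,\dots$ successively off $Y\times Z$, and by construction the connectivity of the remainder tends to infinity. Hence
\[
Y\times Z\simeq\prod_{i=1}^\infty X_i
\]
with all factors indecomposable.
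\end{example}

\begin{example}
Take one unknown and no equations. The space $X=X(1)$ generates $V(X)\cong\NN$, so it is indecomposable. By proposition \ref{prop:spaces} its self-maps induce on $\pi_{n_1}(X)$ exactly the ring $\OO$, which is not local. Thus $X$ is not strongly indecomposable. This answers the question at the end of \cite{FP}.

The example also locates the gap in \cite{HW}. The proof given there that irreducible spaces are prime assumes that, for an indecomposable $X$, one indecomposable factor of a high Postnikov section carries all the low homotopy groups. Such a factor would be strongly indecomposable by \cite[theorem 3.3]{FP}. For our $X$ this is impossible, because $\OO$ contains an element $\lambda$ such that neither $\lambda$ nor $1-\lambda$ acts invertibly on $\pi_{n_1}(X)$.
\end{example}

\end{document}
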